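\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{The punctured dodecacode is unique among\\ unrestricted codes in Hamming and Doob graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The punctured dodecacode is a uniformly packed additive code in the Hamming graph $H(11,4)$. We prove that it is the only uniformly packed two-error-correcting code in any distance-regular graph with the parameters of $H(11,4)$. No group structure is assumed, and neither the size nor the packing constants are prescribed. In particular, the Doob graphs of diameter $11$ contain no such code. The coset graph is shown to be the only distance-regular graph with intersection array $\{33,30,15;1,2,15\}$ that is covered by a quaternary Hamming or Doob graph, or is a Cayley graph on an abelian group. The longer hypothetical codes of the same family are shown never to be additive cyclic.
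\end{abstract}

\section{Introduction}
Uniformly packed codes are the closest relatives of perfect codes, and few of them correct more than one error. When such a code is additive, its cosets carry a distance-regular (DR) graph \cite{BCN}. In 1974, Bassalygo, Zaitsev and Zinoviev \cite{BZZ} found feasible parameters for quaternary uniformly packed codes of distance $5$, length $(2^{2m+1}+1)/3$ and redundancy $2m+1$, where $m\ge2$. In 2018, Shi, Krotov and Sol\'e \cite{SKS} realized the case $m=2$ by a code $D^-$, obtained by puncturing the dodecacode of \cite{CRSS}. Its coset graph $\Gamma_{D^-}$ was the first DR graph with intersection array $\{33,30,15;1,2,15\}$. They asked whether a Doob graph of diameter $11$ contains a uniformly packed code, which might give a second graph with this array.

The strongest result since then is due to Grassl, Krotov, Sok and Sol\'e \cite{GKSS}. They proved that $D^-$ is the only \emph{additive} code with its weight distribution, and they excluded \emph{additive} analogues in Doob graphs by computer search. In general, additivity is a real restriction for uniformly packed codes, as the Preparata codes show.

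In this note we remove that restriction. Our main result, Theorem~\ref{t:main}, states that $D^-$ is the only uniformly packed two-error-correcting code in any of the six DR graphs with the parameters of $H(11,4)$. It is an analogue of the uniqueness of the Golay codes among unrestricted codes \cite{DG}. The proof rests on a structure theorem valid in every odd diameter $n$: a code of size $2^{n+1}$ with only even dual distances splits into two halves at odd distance from each other. In a Hamming graph this forces additivity, and \cite{GKSS} applies. In a Doob graph it leads to a contradiction, with no computer search.

As a consequence, we characterize $\Gamma_{D^-}$ among the quotients of Hamming and Doob graphs, and among abelian Cayley graphs. We do not decide whether the codes of \cite{BZZ} exist for $m\ge3$, but we prove that none of them is additive cyclic.

Section~\ref{s:def} fixes the notation and lists the results that we quote. Section~\ref{s:codes} deals with codes, and Section~\ref{s:graphs} with graphs. Section~\ref{s:concl} describes what remains open.

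\section{Definitions and notation}\label{s:def}
Standard terms are as in \cite{BCN,MWS}. All dimensions are taken over $\F_2$. For $r,s\in\F_4^l$ we put $\ip rs=\sum_j\Tr(r_js_j^2)$, and $R^\perp$ is the dual of $R\subseteq\F_4^l$ for this alternating form. Two scalars have product $1$ exactly when they are nonzero and distinct. The Hamming weight modulo $2$ is a quadratic form with polar form $\ip\cdot\cdot$, see \cite{CRSS}.

\subsection{Hamming and Doob graphs}
Let $D(a,b)$ be the Cartesian product of $a$ Shrikhande graphs and $b$ copies of $K_4$. Its diameter is $n=2a+b$. It is the Hamming graph $H(n,4)$ if $a=0$, and a \emph{Doob graph} otherwise. Its eigenvalues are $3n-4i$, $0\le i\le n$, and we denote the eigenspaces by $U_i$.

The following coordinates express the classical fact that the Shrikhande graph is switching equivalent to $H(2,4)$. Let $V=\F_4^a\times\F_4^a\times\F_4^b$, with elements $x=(x',x'',x^\circ)$. The pair $x_j=(x'_j,x''_j)$ is the component of $x$ in the $j$th Shrikhande factor. Define
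\begin{align*}
\psi(x)&=\ip{x'}{x''}+\wt(x^\circ)\bmod 2, &\tau x&=(x',x''+x',x^\circ),\\
\beta(x,y)&=\ip{x'}{y''}+\ip{x''}{y'}+\ip{x^\circ}{y^\circ}, & B(x,y)&=\beta(x,\tau y).
\end{align*}
Thus $\beta$ is the polar form of $\psi$, and $B(x,y)=\beta(x,y)+\ip{x'}{y'}$. Both forms are alternating and nondegenerate.

For $(a,b)=(1,0)$, join $x$ to $y=x+w$ when
$$\psi(x)+\psi(y)+B(x,y)=\ip{w'}{w''+x'}=1.$$
This graph has degree $6$, and its $\pm1$ adjacency matrix is a Hadamard matrix. So it is strongly regular with parameters $(16,6,2,2)$. With $\omega^2=\omega+1$, the neighbors of $0$ form the hexagon
$(1,\omega)$, $(\omega,1)$, $(\omega^2,1)$, $(1,\omega^2)$, $(\omega,\omega^2)$, $(\omega^2,\omega)$.
Hence it is the Shrikhande graph. The distance in $D(a,b)$ is therefore
\begin{equation}\label{e:dist}
d(x,x+w)=\wt(w^\circ)+\sum_{j=1}^a d_j,\quad
d_j=\begin{cases}0&\text{if }w_j=0,\\ 2&\text{if }w'_j=0\ne w''_j,\\ 2-\ip{w'_j}{w''_j+x'_j}&\text{if }w'_j\ne0,\end{cases}
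\end{equation}
where the bracket is read as the integer $0$ or $1$. Moreover,
\begin{equation}\label{e:M}
M(x,y):=(-1)^{d(x,y)}=(-1)^{\psi(x)+\psi(y)+B(x,y)}.
\end{equation}
The matrix $M$ acts on $U_i$ as $(-1)^i(-2)^n$. Indeed, it is a tensor product over the factors, with eigenvalues $-2,2$ for $K_4$ and $4,-4,4$ for the Shrikhande graph.

We write $\chi_u(x)=(-1)^{B(u,x)}$ and $\widehat f(u)=\sum_x f(x)\chi_u(x)$.

\subsection{Codes}
A \emph{code} is any nonempty set $C$ of vertices, and $1_C$ is its indicator function. Two codes are \emph{equivalent} if an automorphism of the graph maps one to the other. We call $C$ \emph{dual-even} if $1_C\in\bigoplus_{i\text{ even}}U_i$. For a coset of an additive code in $H(n,4)$, this means that all weights of the dual code are even.

Throughout, \emph{uniformly packed} refers to two-error-correcting codes. Such a code has minimum distance at least $5$, and there are constants $\lambda$ and $\mu>0$ with the following property. The number of codewords at distance $3$ from a vertex $x$ is $\lambda$ if $d(x,C)=2$, and $\mu$ if $d(x,C)\ge3$.

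\subsection{Quoted results}
\begin{itemize}
\item[(Q1)] Every DR graph with the intersection array of $H(n,4)$ is some $D(a,b)$ with $2a+b=n$ \cite{Egawa}.
\item[(Q2)] A binary Reed--Muller code of minimum distance $k$ has no weight strictly between $k$ and $3k/2$ \cite{KT}.
\item[(Q3)] Up to equivalence, $D^-$ is the only additive code in $H(11,4)$ whose dual has $1,198,495,330$ words of weights $0,6,8,10$, and no others \cite{GKSS}.
\item[(Q4)] The code $D^-$ is uniformly packed. Its full automorphism group is the product of its $2^{12}$ translations and a monomial group of order $54$ \cite{SKS}.
\end{itemize}
Results (Q3) and (Q4) depend on computations. We add no new ones.

\section{Codes}\label{s:codes}
\subsection{Dual-even codes}
In this subsection, $n\ge3$ is odd, $k=2^{n-1}$, and $C$ is a dual-even code of size $4k$ in $D(a,b)$. Then $M1_C=-2k1_C$. By \eqref{e:M}, the function $\varphi=(-1)^\psi1_C$ satisfies
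\begin{equation}\label{e:self}
\widehat\varphi=-2k\varphi,
\end{equation}
and $M(x,y)=\varphi(x)\varphi(y)\chi_x(y)$ for $x,y\in C$.

For $x\in C$, let $E(x)$ be the set of codewords at even distance from $x$. It contains $x$ and has size $k$. For $u\in V$, put $C_u=C\cap(C+u)$ and write
$$\sum_{y\in C}\chi_u(y)=4k\,\varepsilon(u)\rho(u),\qquad \varepsilon(u)=\pm1,\quad 0\le\rho(u)\le1 .$$
When $\rho(u)>0$, put $X_u=\{y\in C:\chi_u(y)=-\varepsilon(u)\}$. This set has size $2k(1-\rho(u))$.

\begin{lemma}\label{l:rho} The following assertions hold.
\begin{itemize}
\item[\rm(i)] If $x\in C_u$, then $|E(x)\cap E(x+u)|=k\rho(u)$.
\item[\rm(ii)] If $\rho(u)>0$, then $|C_u|=4k\rho(u)$, and $X_u=E(x)\triangle E(x+u)$ for all $x\in C_u$.
\item[\rm(iii)] If $\rho(u)>0$, then $|E(z)\cap X_u|$ equals $k(1-\rho(u))$ for $z\in C_u$, and $k(\frac12-\rho(u))$ for $z\in C\setminus C_u$.
\item[\rm(iv)] Every value of $\rho$ is $1$, $\frac12$, or at most $\frac14$.
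\end{itemize}
\end{lemma}
\begin{proof}
For $x\in C_u$, the size of $E(x)\cap E(x+u)$ is
$$\frac14\sum_{y\in C}(1+M(x,y))(1+M(x+u,y))=k\,\varphi(x)\varphi(x+u)\varepsilon(u)\rho(u).$$
This number is nonnegative. That gives (i), and it shows that $\varphi(x)\varphi(x+u)=\varepsilon(u)$ on $C_u$ whenever $\rho(u)>0$. The description of $X_u$ follows. By \eqref{e:self} and Parseval's identity, $\sum_x\varphi(x)\varphi(x+u)=\sum_{y\in C}\chi_u(y)$. This gives the size of $C_u$, and (ii) is proved.

Since $\varphi1_{X_u}=\frac12(\varphi-\varepsilon(u)\chi_u\varphi)$, we have
\begin{equation}\label{e:X}
\widehat{\varphi1_{X_u}}(z)=-k\bigl(\varphi(z)-\varepsilon(u)\varphi(z+u)\bigr).
\end{equation}
So $\sum_{y\in X_u}M(z,y)$ is $0$ for $z\in C_u$ and $-k$ for $z\in C\setminus C_u$. This is (iii).

By Poisson summation, the sum of $\varphi$ over an affine subspace of dimension $n+1$ is $1/k$ times a signed sum of values of $\widehat\varphi$. It is even by \eqref{e:self}. Hence the Boolean function $1_C$ has degree at most $n$, and $1_{X_u}$ has degree at most $n+1$. The code $RM(n+1,2n)$ has minimum distance $k$, so (Q2) yields (iv).
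\end{proof}

We also need the familiar equality case of the uncertainty principle.

\begin{lemma}\label{l:rect}
Let $Y,Z\subseteq V$ satisfy $|Y||Z|=4^n$ and $B(Y+Y,Z+Z)=0$. Then $Y$ and $Z$ are cosets of two subspaces that are the annihilators of each other under $B$.
\end{lemma}
\begin{proof}
The spans of $Y+Y$ and $Z+Z$ have at least $|Y|$ and $|Z|$ elements. They are orthogonal, so the product of their sizes is at most $4^n$.
\end{proof}

\begin{theorem}\label{t:split}
Let $n=2a+b\ge3$ be odd. Every dual-even code of size $2^{n+1}$ in $D(a,b)$ has a partition into two sets $C_1,C_2$ of size $2^n$ such that $d(x,y)$ is odd for all $x\in C_1$, $y\in C_2$.
\end{theorem}
\begin{proof}
Suppose first that $\rho$ takes only the values $0$ and $1$. By Lemma~\ref{l:rho}(i), the sets $E(x)$ partition $C$ into four classes, and we take for $C_1$ the union of two of them. From now on, assume that $\rho$ takes some other value.

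\emph{Step 1: the value $\frac12$ occurs.} The set $P=\{p:\rho(p)=1\}$ is a subspace, since it consists of the $p$ for which $\chi_p$ is constant on $C$. By Lemma~\ref{l:rho}, $C+P=C$ and $E(x+p)=E(x)$ for $p\in P$. By symmetry of the distance, every $E(x)$ is a union of cosets of $P$.

Suppose that $\frac12$ is not a value. Take $u$ with $0<\rho(u)\le\frac14$, and $x\in C_u$. For every $z\in C_u$,
$$\tfrac34k\le|E(z)\cap X_u|\le k\rho(z+x)+k\rho(z+x+u).$$
So $z+x$ or $z+x+u$ lies in $P$, and $|C_u|\le2|P|$. Then $E(x)\cap E(x+u)$ is a nonempty union of cosets of $P$ of size $|C_u|/4<|P|$, which is absurd.

\emph{Step 2: an affine subspace in $C$.} Whenever $\rho(v)=\frac12$, we have $|X_v|=k$, $|C_v|=2k$, and
\begin{equation}\label{e:half}
M=-1\text{ on }X_v\times(C\setminus C_v),\qquad X_v\subseteq C_v,\qquad X_v+v=X_v.
\end{equation}
The first assertion is Lemma~\ref{l:rho}(iii). The second follows from $M(z,z)=1$, and the third then follows from $\chi_v(v)=1$.

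Fix $u$ with $\rho(u)=\frac12$, and put $X=X_u$ and $X^*=C_u\setminus X$. By \eqref{e:X}, the transform of $\varphi1_X$ has absolute value $|X|$ at each of the $4k$ points $z$ of $C\triangle(C+u)$. So $\varphi\chi_z$ is constant on $X$ for these $z$. By Lemma~\ref{l:rect}, $X=y+L$ for a subspace $L$, which contains $u$. Also, $w\mapsto\varphi(y)\varphi(y+w)$ is a character of $L$.

Hence every $z\in C$ defines a character of $L$,
$$\xi_z(w)=M(z,y)M(z,y+w)=\varphi(y)\varphi(y+w)\chi_w(z).$$
By Lemma~\ref{l:rho}(iii), it is nontrivial exactly when $z\in C_u$. For $w\in L$, put
$$Y_w=\{z\in C:\xi_z(w)=-1\}=E(y)\triangle E(y+w).$$
This is a subset of $C_u$ of size $2k(1-\rho(w))$, and it equals $X_w$ when $\rho(w)>0$. In particular, $Y_{w+u}=Y_w\triangle X$.

\emph{Step 3: some $Y_w$ is a nonempty subset of $X^*$.} Suppose not, and put $h(w)=\frac1k\sum_{z\in X^*}\xi_z(w)$. These characters are nontrivial, so $\sum_{w\in L}h(w)=0$. Let $L_0$ be the radical of $B$ on $L$.

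If $w\in L_0$, then $z\mapsto\xi_z(w)$ is constant on $X$. One of $Y_w,Y_{w+u}$ is then disjoint from $X$, hence empty. Thus $\xi_z(w)=1$ for all $z\in X^*$. So $h=1$ on $L_0$, and $h$ is constant on the cosets of $L_0$.

If $w\notin L_0$, then $|Y_w\cap X|=k/2$. This gives $\rho(w)<1$ and $h(w)=4\rho(w)-2$. By Lemma~\ref{l:rho}(iv) and $h\ge-1$, we get $h(w)\in\{0,-1\}$.

It follows that $h=-1$ on exactly one coset $w_1+L_0$. Thus $\xi_z(w_1)=-1$ for all $z\in X^*$. Choose $w\in L$ with $B(w,w_1)=1$. It lies in neither $L_0$ nor $w_1+L_0$, so $h(w)=0$. Hence $\rho(w)=\frac12$, and there is some $z\in X_w\cap X^*$. Both $X_w$ and $X$ are invariant under adding $w$, so $z+w\in X^*$. But $\xi_{z+w}(w_1)=-\xi_z(w_1)$, a contradiction.

\emph{Step 4: the partition.} Take $w$ as in Step 3. A nonempty $Y_w$ has at least $k$ elements, so $\rho(w)=\frac12$ and $X_w=X^*$. The set $C_w$ contains $X^*$ by \eqref{e:half}, and it contains $X$ because $w\in L$. Hence $C_w=C_u$. Applying \eqref{e:half} to both $u$ and $w$, we find that $M=-1$ on $C_u\times(C\setminus C_u)$.
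\end{proof}

\begin{corollary}\label{c:flat}
In Theorem~\ref{t:split}, $C_1$ is a coset of an $n$-dimensional subspace $\Lambda$ that is self-dual for $\beta$, and $C_2$ is a coset of $\tau\Lambda$. In particular, every dual-even code of size $2^{n+1}$ in $H(n,4)$, $n\ge 3$ odd, is a coset of an additive code.
\end{corollary}
\begin{proof}
By \eqref{e:M},
\begin{equation}\label{e:odd}
\psi(x)+\psi(y)+B(x,y)=1\qquad(x\in C_1,\ y\in C_2).
\end{equation}
So Lemma~\ref{l:rect} applies, and $C_1$ is a coset of an $n$-dimensional subspace $\Lambda$. By \eqref{e:odd}, $\psi$ is affine on $C_1$, so $\beta$ vanishes on $\Lambda$. The annihilator of $\Lambda$ under $B$ is therefore $\tau\Lambda$. If $a=0$, then $\tau$ is the identity, and a union of two cosets of $\Lambda$ is an affine subspace.
\end{proof}

\subsection{Uniformly packed codes in diameter $11$}
We first determine the parameters.

\begin{lemma}\label{l:par}
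A uniformly packed code $C$ in $D(a,b)$, $2a+b=11$, has $(\lambda,\mu)=(4,5)$ and $|C|=2^{12}$. Moreover, $1_C\in U_0\oplus U_6\oplus U_8\oplus U_{10}$.
\end{lemma}
\begin{proof}
This is the usual Lloyd argument. Let $A_i$ be the distance matrices and put $\delta=\mu-\lambda$. By definition, $(\mu A_0+\mu A_1+\delta A_2+A_3)1_C$ is the constant function $\mu$. Equivalently, $p(A_1)1_C=6\mu$, where
$$p(\theta)=\theta^3-6\theta^2-85\theta+132+3\delta(\theta^2-2\theta-33)+6\mu(\theta+1).$$
In particular, $p(33)|C|=6\mu\cdot4^{11}$.

A ball of radius $2$ has $529$ vertices, and $529\nmid4^{11}$. So some vertex is at distance $3$ from $C$, and the functions $A_1^i1_C$, $0\le i\le3$, are independent. Hence the roots of $p$ are three distinct eigenvalues other than $33$. Write them as $2y_i-1$, with odd integers $-5\le y_1<y_2<y_3\le15$. The coefficient of $\theta^2$ and the value $p(-1)$ give
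$$2(y_1+y_2+y_3)=9-3\delta,\qquad 8y_1y_2y_3=90\delta-210.$$
Thus $2y_1y_2y_3+15(y_1+y_2+y_3-1)=0$, and $y_1<0$. For $y_1=-5,-3,-1$, this equation becomes, respectively,
\begin{gather*}
(2y_2-3)(2y_3-3)=-27,\qquad(2y_2-5)(2y_3-5)=-15,\\(2y_2-15)(2y_3-15)=165.
\end{gather*}
The solutions are $(-5,-3,3)$, $(-5,1,15)$, $(-3,1,5)$ and $(-1,13,15)$. For the first two, $\delta$ is not an integer. The last gives $\mu=93$ and $p(33)=1152$, so that $|C|>4^{11}/529$, which is impossible. The third gives the roots $-7,1,9$ and the stated values.
\end{proof}

\begin{theorem}\label{t:doob}
A Doob graph of diameter $11$ contains no uniformly packed code.
\end{theorem}
\begin{proof}
Let $C$ be such a code in $D(a,b)$, where $1\le a\le5$. By Lemma~\ref{l:par}, we may take $C_1,C_2,\Lambda$ as in Corollary~\ref{c:flat}. Put
$$R=\{w':w\in\Lambda\},\qquad T=\{t:(0,t,0)\in\Lambda\},\qquad Z=\{w\in\Lambda:w'=0\}.$$
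Self-duality gives $T=R^\perp$, whence $\dim Z=b+\dim T$. By \eqref{e:dist},
\begin{equation}\label{e:Z}
2\wt(w'')+\wt(w^\circ)\ge5\qquad(0\ne w\in Z).
\end{equation}
In particular, the nonzero words of $T$ have weight at least $3$. We establish four facts, and then treat each value of $a$.

\medskip
(A) \emph{Let $(x,y)\in C_1\times C_2$ have difference $w=x+y$, and let $r\in R$. Then some pair in $C_1\times C_2$ has difference $w+(0,r,0)$, and the same distances $d_j$ in all factors with $w'_j\ne0$. Also, every element of $w+Z+(0,R+T,0)$ is the difference of a pair in $C_1\times C_2$.}

Take $v\in\Lambda$ with $v'=r$, and use the pair $(x+v,y+\tau v)$. The sum $w''+x'$ in \eqref{e:dist} does not change. For the last assertion, add an element of $Z$ to $x$.

\medskip
(B) \emph{For every $i\le a$ and every $z\in\F_4^*$, some pair in $C_1\times C_2$ at distance $5$ has a difference $w$ with $w_i=(0,z)$.}

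Fix $x\in C_1$, and let $p$ be obtained from $x$ by adding $(0,z)$ in the $i$th factor. Since $d(x,p)=2$ and $\lambda=4$, there are four codewords at distance $3$ from $p$. They are at distance $5$ from $x$. As the Shrikhande graph has diameter $2$, they agree with $p$ in the $i$th factor. Suppose that all four lie in $C_1$, and consider their four differences with $x$, which lie in $\Lambda$.

The parity of $d(x,x+w)$ is the quadratic form
$$\psi_x(w)=\psi(w)+\ip{x'}{w'}.$$
Its polar form is $\beta$, so it is additive on $\Lambda$. On each Shrikhande factor it is nondegenerate with six nonsingular vectors, so it is isometric to the weight modulo $2$ on $\F_4^2$. Hence a linear bijection $V\to\F_4^{11}$, respecting the factors, turns $d(x,x+w)$ into the Hamming weight of $w$.

In these coordinates, the four differences have weight $5$, and they agree in two nonzero places. Their pairwise sums have even weight, hence weight at least $6$. So they have four disjoint supports of size $3$ in the other nine places. This is impossible, and (B) is proved.

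By (A) and (B), a word of weight $1$ in $R$ would give two codewords at distance $3$. So $R$ has no such word. Equivalently, $T$ projects onto every coordinate. In particular, $T\ne0$ and $a\ge3$.

\medskip
(C) \emph{Let $w\in\Lambda$ and $r=w'$, with $\wt(r)\le4$. There is $x\in C_1$ such that, in \eqref{e:dist}, $d_j=1$ for all $j$ in the support of $r$ with at most one exception. No exception is needed unless $r|_J\in T$ for some nonempty subset $J$ of that support.}

Here $r|_J$ agrees with $r$ on $J$ and is zero elsewhere. As $x$ ranges over $C_1$, the vector of bits $\ip{r_j}{w''_j+x'_j}$, indexed by the support of $r$, ranges over a coset of the binary code $\{(\ip{r_j}{s_j})_j:s\in R\}$. The dual of this code consists of the sets $J$ with $r|_J\in T$. A nonempty such set has size at least $3$, and the length is at most $4$. So the dual has at most one nonzero word, and (C) follows.

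\medskip
(D) \emph{If $w\in\Lambda$ is supported on three Shrikhande factors, then $w'=0$. Every three coordinates form the support of a word of $T$.}

If $w'\ne0$, its weight is $2$ or $3$, and (C) gives a distance at most $1+1+2$ in both cases. This proves the first assertion. Three factors span a space of dimension $12$, which meets $\Lambda$ nontrivially because $12+11>22$. This proves the second.

\medskip
\emph{Case $a=3$.} Each coordinate projection of $T$ is bijective, so two distinct nonzero words of $T$ have product $1+1+1=1$. Hence $R\cap T=0$ and $R+T=\F_4^3$. Take a pair as in (B), and put $I=\{j:w'_j=0\}$. If $|I|\le2$, then $R$ projects onto $\F_4^I$, because $T$ has minimum weight $3$. If $|I|=3$, we use $R+T$ instead. In both cases (A) lets us cancel $w_i$ without changing the other distances. We obtain two codewords at distance $3$.

\medskip
If $a=4$, then $\dim T\ge3$ by (D), and $\dim T\le4$ by the Singleton bound.

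\emph{Case $a=4$, $\dim T=4$.} Of the $16$ cosets of $T$, exactly $13$ contain a word of weight at most $1$. Call the other three \emph{heavy}.

If $T$ were self-orthogonal, it would have a subcode of size $8$ with all nonzero weights even, hence equal to $4$. This contradicts the Singleton bound. So the alternating form has rank at least $2$ on $T$, and $\dim(R+T)\ge6$. Every coset of $R+T$ thus contains four cosets of $T$, and hence a word of weight at most $1$.

The code $Y=\{w^\circ:w\in Z\}\subseteq\F_4^3$ has dimension $3$. By \eqref{e:Z}, the map $w^\circ\mapsto w''+T$ is injective on $Y$, and it sends words of weight $1$ or $2$ to heavy cosets. So $Y$ has at most three such words. If all its coordinate projections had size at most $2$, it would be their product and would have six. Therefore $Y$ projects onto some coordinate.

Let $(x,y)\in C_1\times C_2$. Comparing \eqref{e:odd} for $x$ and $x+(0,t,0)$ gives $\ip{x'+y'}{t}=0$ for all $t\in T$. So $x'+y'\in R$, and after changing $x$ the difference $w$ has $w'=0$. By (A), we can add an element of $Z$ to obtain $\wt(w^\circ)\le2$, and then an element of $(0,R+T,0)$ to obtain $\wt(w'')\le1$. The resulting codewords are distinct and at distance at most $4$.

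\medskip
\emph{The remaining cases.} We claim that there is a set $F$ of four Shrikhande factors such that the subcode $T_F$ of $T$ supported on $F$ has dimension $3$ and projects onto each coordinate in $F$. This is clear if $a=4$ and $\dim T=3$.

Let $a=5$. By (D), $T$ has at least ten words of weight $3$, so $\dim T\ge4$. If $\dim T=4$, its weights add up to $5\cdot12=60$, which exceeds $10\cdot3+5\cdot5$. So $\dim T\ge5$. On the other hand, $Z$ contains a word $w$ with $w^\circ\ne0$. By \eqref{e:Z}, the coset $w''+T$ has no word of weight at most $1$. Hence $T$ has more than $16$ cosets, and $\dim T=5$.

The projection of $T$ on any three coordinates is injective. So the words of $R$ supported there form a space of dimension $6-5=1$. Consequently, distinct words of weight $2$ in $R$ have disjoint supports, and some coordinate $j$ lies in none of these supports. Then $T$ projects onto every pair of coordinates containing $j$. The complement $F$ of $j$ proves the claim.

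Let $\Lambda_F$ consist of the words of $\Lambda$ supported on $F$, and put $R_F=\{w':w\in\Lambda_F\}$. We have $\dim\Lambda_F\ge16+11-22=5$, so $\dim R_F\ge2$. Suppose that $w\in\Lambda_F$ has $w'_i=0$ for some $i\in F$. Adding a word of $(0,T_F,0)$ makes $w_i=0$, and then $w'=0$ by (D). Thus all nonzero words of $R_F$ have weight $4$. Two distinct nonzero words $r,s\in R_F$ therefore satisfy $\ip{r_i}{s_i}=1$ for every $i\in F$.

Let $0\ne r\in R_F$. Since distance $4$ does not occur, (C) gives a set $J\subseteq F$ with $|J|\ge3$ and $r|_J\in T$. This word is orthogonal to the other nonzero words of $R_F$, so $|J|$ is even and $J=F$. Hence $R_F\subseteq T=R^\perp$.

It follows that the restriction of $\psi_x$ to $\Lambda_F$ is the same for all $x\in C_1$. It is a linear form, and $\dim R_F\ge2$, so it vanishes at some $w\in\Lambda_F$ with $w'\ne0$. By (C), $d(x,x+w)\le5$ for some $x\in C_1$. This distance is even and nonzero, which is the final contradiction.
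\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
Let $C$ be a uniformly packed code in a DR graph with the intersection array of $H(11,4)$. Then the graph is $H(11,4)$, and $C$ is equivalent to the punctured dodecacode.
\end{theorem}
\begin{proof}
The graph is $H(11,4)$ by (Q1) and Theorem~\ref{t:doob}. By Lemma~\ref{l:par} and Corollary~\ref{c:flat}, $C$ is a coset of an additive code of size $2^{12}$ with dual weights $6,8,10$. The first three MacWilliams identities determine their frequencies, which are thus the same as for $D^-$. Now apply (Q3).
\end{proof}

\subsection{Longer codes}
Put $\ell=2m+1$, $q=2^\ell$ and $N=(q+1)/3$. An additive code of the family in \cite{BZZ} has length $N$, distance $5$ and $q^2$ cosets. Its dual weights are $2^{2m-1}$ and $2^{2m-1}\pm2^{m-1}$. The next proof uses the standard $2$-adic expansion of weights that underlies McEliece's divisibility theorem.

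\begin{theorem}\label{t:cyc}
For $m\ge2$, no additive code with these parameters has an additive automorphism that permutes the coordinates in a single cycle.
\end{theorem}
\begin{proof}
For $m=2$, this follows from (Q3) and (Q4). Let $m\ge3$. The automorphism acts linearly on the space of cosets, with order divisible by $N$. It preserves the set $S$ of the $3N$ cosets of weight one. By Zsigmondy's theorem, $2$ has order $2\ell$ modulo some prime divisor of $N$, so the action is irreducible.

We may thus identify the space of cosets with $\F_{q^2}$, so that $S=a_1H\cup a_2H\cup a_3H$, where $H$ is the multiplicative subgroup of order $N$. For $u\in\F_{q^2}$, let $W(u)$ be the number of $s\in S$ such that $us$ has absolute trace $1$. This is twice a dual weight, so $8\mid W(u)$.

Let $[y]$ denote the $2$-adic Teichm\"uller lift of $y\in\F_{q^2}$. Consider the $2$-adic integers
$$z(y)=\sum_{i=0}^{2\ell-1}[y]^{2^i},\qquad t(y)=\sum_{i=0}^{\ell-1}[y^{q+1}]^{2^i}.$$
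Modulo $8$, $z(y)^4$ is the absolute trace of $y$, read as $0$ or $1$. Expand $\sum_{h\in H}z(yh)^4$. Only the multisets $\{i_1,\dots,i_4\}$ of residues modulo $2\ell$ with $N\mid\sum_j2^{i_j}$ contribute. Those with four distinct entries have multinomial coefficient $24$, and vanish modulo $8$.

Each of the others gives three powers of $2$ with sum zero modulo $N$. We have $2^\ell\equiv-1$, and one of the three gaps between the exponents modulo $\ell$ is at least $3$. After multiplication by a power of $2$, the relation therefore reads $\pm1\pm2^j\pm2^l\equiv0$ with $0\le j\le l\le\ell-3$. The left side is smaller than $N$ in absolute value, so it is $\pm(1+1-2)$.

The remaining multisets are thus $\{i,i,i+\ell,i+\ell\}$ and $\{i,i,i+1,i+2+\ell\}$. In total, the first kind contributes $6Nt(y)$ and the second $24Nt(y)$. Hence
$$0\equiv W(u)\equiv6N\bigl(t(ua_1)+t(ua_2)+t(ua_3)\bigr)\pmod 8 .$$
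The elements $[u^{q+1}]$ span the Galois ring of characteristic $4$ and degree $\ell$, and its trace form is nondegenerate. So $\sum_j[a_j^{q+1}]\equiv0\pmod4$.

Dividing by one term gives $1+\zeta+\eta\equiv0\pmod 4$, with Teichm\"uller units $\zeta,\eta$ of that ring. The Frobenius automorphism gives $1+\zeta^2+\eta^2\equiv0$, and eliminating $\eta$ leaves $2(1+\zeta+\zeta^2)\equiv0\pmod4$. So $\F_q$ contains a primitive cube root of unity. This is impossible, as $\ell$ is odd.
\end{proof}

\section{Graphs}\label{s:graphs}
A \emph{covering} is a surjective graph homomorphism that maps the neighborhood of each vertex bijectively onto the neighborhood of its image. In this section, $\Gamma$ is a DR graph with intersection array $\{33,30,15;1,2,15\}$. It has $1024$ vertices and eigenvalues $33,9,1,-7$. Two distinct vertices have $0$ or $2$ common neighbors.

\begin{theorem}\label{t:cover}
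If there is a covering $\pi:D(a,b)\to\Gamma$, then $a=0$ and $\Gamma\cong\Gamma_{D^-}$. Up to an automorphism of $H(11,4)$, the fibers of $\pi$ are the cosets of $D^-$.
\end{theorem}
\begin{proof}
Comparing degrees gives $2a+b=11$. Let $C=\pi^{-1}(v)$. All fibers have the same size, and $d(x,C)=d(\pi x,v)$. So $529|C|$ vertices are within distance $2$ of $C$, and $C$ has minimum distance at least $5$. Since $A_3$ is a polynomial in $A_1$, the value of $A_31_C$ at $x$ depends only on $d(\pi x,v)$. Thus every fiber is uniformly packed. By Theorem~\ref{t:main}, $a=0$, and we may assume that one fiber is $D^-$.

Let $G$ be the group of automorphisms $g$ of $H(11,4)$ with $\pi g=\pi$. We show that $G$ acts regularly on each fiber. The neighborhoods in both graphs are $2$-regular, so $\pi$ induces isomorphisms between them. Hence, if $\pi x=\pi\tilde x$, there is a unique automorphism $g$ of $H(11,4)$ with $gx=\tilde x$ and $\pi g=\pi$ on the neighborhood of $x$.

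Let $d(x,z)=2$, and let $y_1,y_2$ be the common neighbors of $x$ and $z$. Any covering sends $z$ to the common neighbor of the images of $y_1,y_2$ that differs from the image of $x$. So $\pi g=\pi$ on the neighborhood of each neighbor of $x$, and by connectedness everywhere. This proves regularity.

Thus $G$ is a group of $2^{12}$ automorphisms of $D^-$. By (Q4), its translations form a subgroup $G_0\subseteq D^-$ of index at most $2$. If the index is $1$, we are done.

Otherwise $G$ contains a map $x\mapsto\sigma x+t$, where $\sigma$ is a monomial involution. Since $\F_4^*$ has odd order, $\sigma$ moves some coordinate $i$. The fiber through $x$ is a coset of the additive code
$$D_x=G_0\cup(G_0+t+x+\sigma x).$$
The four vectors $x$ supported on $i$ give four distinct codes, because $G_0$ has no word of weight $2$. Their duals are four hyperplanes of the $11$-dimensional space $G_0^\perp$. By Lemma~\ref{l:par}, they have only even weights.

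These hyperplanes cover at least $7/8$ of the space, whereas a nonzero quadratic form vanishes on at most $3/4$ of it. So all weights in $G_0^\perp$ are even. But the weight modulo $2$ on $\F_4^{11}$ is a sum of eleven anisotropic planes, and has Witt index $10$. This is a contradiction.
\end{proof}

\begin{corollary}
If $\Gamma$ is a Cayley graph on an abelian group, then $\Gamma\cong\Gamma_{D^-}$.
\end{corollary}
\begin{proof}
Let $S$ be the connecting set. The eigenvalues are rational, so Galois conjugation of the characters gives $3S=S$. If $s\in S$ had order at least $8$, then $0$ and $2s$ would have the three common neighbors $s,3s,-s$. So all elements of $S$ have order $2$ or $4$.

Consider the components of the $2$-regular graph induced on $S$. If $t,2t\in S$, then $\{t,2t,3t\}$ is a component. An edge in any other component gives a relation $s_1+s_2+s_3=0$ in $S$. The component then contains the closed walk $s_1,-s_2,s_3,-s_1,s_2,-s_3$, and $s_i\ne\pm s_j$ for $i\ne j$. If all $s_i$ have order $4$, the component is this hexagon. If, say, $s_3$ has order $2$, then it is adjacent to $\pm s_1$ and $\pm s_2$, so the component consists of three involutions.

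Each component is thus the bijective image, under a group homomorphism, of the connecting set of $K_4$ in $\Z_4$ or $\Z_2^2$, or of the connecting set $\{\pm(1,0),\pm(0,1),\pm(1,1)\}$ of the Shrikhande graph in $\Z_4^2$. The sum of these homomorphisms is a covering $D(a,b)\to\Gamma$, and Theorem~\ref{t:cover} applies.
\end{proof}

\section{Conclusion and open problems}\label{s:concl}
The case $m=2$ of the problem of \cite{BZZ} has exactly one solution, even when arbitrary codes and Doob graphs are allowed. This answers the question on Doob graphs in \cite{SKS} without the additivity assumed in \cite{GKSS}.

Two stronger statements remain unsettled. The first is the existence or nonexistence of the codes and graphs for $m\ge3$, where Theorem~\ref{t:cyc} excludes only the cyclic candidates. The second is the uniqueness of $\Gamma_{D^-}$ given its intersection array alone. A natural next step is to treat the graphs covered by the $33$-cube, or more generally the nonlinear binary completely regular codes with that array.

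\begin{thebibliography}{9}
\bibitem{BZZ} L.~A. Bassalygo, G.~V. Zaitsev, V.~A. Zinoviev, Uniformly packed codes, \emph{Probl. Inf. Transm.} 10(1) (1974).
\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen, A. Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.
\bibitem{CRSS} A.~R. Calderbank, E.~M. Rains, P.~W. Shor, N.~J.~A. Sloane, Quantum error correction via codes over GF(4), \emph{IEEE Trans. Inf. Theory} 44 (1998), 1369--1387.
\bibitem{DG} P. Delsarte, J.-M. Goethals, Unrestricted codes with the Golay parameters are unique, \emph{Discrete Math.} 12 (1975), 211--224.
\bibitem{Egawa} Y. Egawa, Characterization of $H(n,q)$ by the parameters, \emph{J. Combin. Theory Ser. A} 31 (1981), 108--125.
\bibitem{GKSS} M. Grassl, D. Krotov, L. Sok, P. Sol\'e, The punctured dodecacode is unique, arXiv:2601.08008 (2026).
\bibitem{KT} T. Kasami, N. Tokura, On the weight structure of Reed--Muller codes, \emph{IEEE Trans. Inf. Theory} 16 (1970), 752--759.
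\bibitem{MWS} F.~J. MacWilliams, N.~J.~A. Sloane, \emph{The Theory of Error-Correcting Codes}, North-Holland, 1977.
\bibitem{SKS} M. Shi, D.~S. Krotov, P. Sol\'e, A new distance-regular graph of diameter 3 on 1024 vertices, arXiv:1806.07069 (2018).
\end{thebibliography}
\end{document}
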